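\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Bounds on the Breakdown of the Clausius-Mossotti Picture
in Compressed Solid Hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The infra-red activity of solid hydrogen is often described in terms of
dipoles carried by separate molecules. Density-functional calculations on
model structures with clamped nuclei indicate that this Clausius-Mossotti
picture fails. We prove that it fails in the real compressed solid, with
correlated electrons and quantum protons, taking as input only the binding
energy, the lattice and the equation of state. At 167~GPa the effective
charges obtained from the Wigner-Seitz cells of the molecules are wrong on
average by at least $0.085e$ per proton, whatever the orientational order.
This is half the charge that accounts for the strong vibron of phase III. The
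bound stays positive down to 5.4~GPa. Smooth partitions fail as well: at
167~GPa each one with the period of the {\it hcp} lattice omits a part of the
dipole carrying at least 15\% of the electronic oscillator strength along some
direction. Conversely, we identify the partition which omits the least, and
prove a sharp upper bound on the error of its effective charges.
\end{abstract}

\maketitle

A free H$_2$ molecule keeps its center of inversion while it vibrates, so any
infra-red (IR) absorption by the vibrons of the solid measures the effect of
the molecules on one another. In phase II this absorption is weak, with an
oscillator strength $f\simeq 0.0002$ at 140~GPa. It grows abruptly on entering
phase III, and reaches $f\simeq 0.0134$ at 167~GPa~\cite{Hanfland,Hemley97}.
Its interpretation depends on whether the polarization of the crystal can
still be divided among the charge clouds of individual molecules, as the
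Clausius-Mossotti (CM) picture assumes.

Several answers have been given. Hemley {\it et al.}~\cite{Hemley94} attributed
the absorption to charge transfer between molecules, whereas Mazin
{\it et al.}~\cite{Mazin} and Edwards and Ashcroft~\cite{Edwards} worked with
molecular dipoles. Souza and Martin~\cite{SM} computed the Berry's phase
polarization~\cite{KSV} in the local density approximation (LDA). They found
large dynamic charges in two candidate structures, and for one of them showed
that the CM estimates are poor even at low pressure. Souza
{\it et al.}~\cite{Wannier} traced a large part of the dipoles at megabar
pressures to the overlapping tails of the Wannier functions. Later
calculations of the spectra introduced better structures~\cite{Pickard} and
the anharmonic motion of the protons~\cite{Singh,Monacelli}. All these
first-principles results depend on an approximate functional and on a trial
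structure. On the general side, it is known that the periodic density does not
fix the polarization~\cite{Martin74,GGG}, and there are exact bounds on the
localization length and on related optical
responses~\cite{SWM,Onishi,SMS,Kang}. To our knowledge, however, the error of
the CM picture has not been bounded from either side.

Here we give both bounds. The lower bounds rest on the kinetic energy needed
to keep molecules from overlapping, which is familiar from models of a
molecule in a box~\cite{LeSar}. The virial theorem shows that compressed
hydrogen does not have that much kinetic energy, and we convert the deficit
into an error in the effective charges. The upper bound gives a sufficient
condition for the CM limit, whose range of validity was questioned in
Ref.~\cite{SM}.

We use atomic units. The primitive cell has volume $\Omega=4\pi r_s^3N/3$ and
contains $N$ electrons and $N$ protons, the latter at positions
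$\boldsymbol{\tau}_\kappa$. Integrals and extensive quantities refer to one
primitive cell. A CM scheme replaces the position of an electron by a periodic
{\it weight} ${\bf w}({\bf r})$, so that the electronic dipole is
$-\int n{\bf w}$, where $n$ is the density. The corresponding effective charges
are
\begin{equation}
Z^{w}_{\beta\alpha}(\kappa)=\delta_{\beta\alpha}
-\int w_\beta\,\frac{\partial n}{\partial\tau_{\kappa\alpha}} .
\label{Zw}
\end{equation}
The usual choice is a sharp partition of space into cells $C_I$ around the
molecular sites ${\bf R}_I$, with ${\bf w}={\bf r}-{\bf R}_I$ in $C_I$. If
neighboring molecules share the density between them gradually, ${\bf w}$ is
smooth. We want to compare $Z^w$ with the true Born charges $Z^*$, and write
$\Delta Z=Z^w-Z^*$.

The true charges are given by the many-body form of the Berry's phase
theory~\cite{Niu,Ortiz}. On a periodic supercell let
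$H=\frac12\sum_i({\bf p}_i+{\bf q})^2+U$, where $U$ is the full Coulomb energy
at zero macroscopic field. By an insulator we mean a system whose ground state
$\Psi$, of energy $E({\bf q})$, is nondegenerate and has a gap of at least
$E_g>0$ for every twist ${\bf q}$. Observables, including $n$, are averaged
over ${\bf q}$. Let $G$ equal $(H-E)^{-1}$ on the excited states and zero on
$\Psi$. For a vector field ${\bf A}$ and a periodic displacement $\lambda$ of
the protons, define
\begin{gather}
J_{\bf A}=\tfrac12\sum_i\{{\bf A}({\bf r}_i),{\bf p}_i+{\bf q}\},\nonumber\\
a[{\bf A}]=\sqrt{2G}\,J_{\bf A}\Psi,\qquad
b=i\sqrt{2G}\,\partial_\lambda\Psi ,
\end{gather}
and let $(x,y)$ be the twist average of ${\rm Re}\langle x|y\rangle$. When
$\lambda$ varies slowly the state becomes
$\Psi+i\dot\lambda G\partial_\lambda\Psi$. Hence
$(a[{\bf A}],b)=\int{\bf A}\cdot{\bf j}$, where $\dot\lambda{\bf j}$ is the
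induced particle current.

Three identities will be needed. First, for a Cartesian unit vector
${\bf e}_\beta$ we have $J_{{\bf e}_\beta}=\partial H/\partial q_\beta$. Thus
$(a[{\bf e}_\beta],b)$ is the average of
$2\,{\rm Im}\langle\partial_{q_\beta}\Psi|\partial_\lambda\Psi\rangle$, which
is the Berry's phase expression for minus the electronic part of $Z^*$.
Second, for a periodic function $\phi$ we have
$J_{\nabla\phi}=i[H,\sum_i\phi({\bf r}_i)]$, so that
$(a[\nabla\phi],b)=\int\phi\,\partial_\lambda n$. Together these give
\begin{equation}
\Delta Z_\beta=(a[{\bf A}_\beta],b),\qquad
{\bf A}_\beta={\bf e}_\beta-\nabla w_\beta .
\label{err}
\end{equation}
For a sharp partition ${\bf A}_\beta$ is concentrated on the walls, and
Eq.~(\ref{err}) is the boundary current of Ref.~\cite{Martin74}. Third, if
${\bf A}$ and ${\bf A}'$ are each a constant plus the gradient of a periodic
function, the $f$-sum rule takes the form
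\begin{equation}
(a[{\bf A}],a[{\bf A}'])=\int n\,{\bf A}\cdot{\bf A}' .
\label{fsum}
\end{equation}
To see this, add the vector potential $s{\bf A}=s({\bf e}+\nabla\phi)$ to $H$.
By gauge invariance the energy becomes $E({\bf q}+s{\bf e})$. Comparison with
second-order perturbation theory gives
\[
({\bf e}\cdot\nabla_{\bf q})^2E=
\Big\langle\sum_i|{\bf A}({\bf r}_i)|^2\Big\rangle
-2\langle J_{\bf A}GJ_{\bf A}\rangle .
\]
The left side averages to zero, because $E({\bf q})$ is smooth and periodic.
This proves Eq.~(\ref{fsum}) for ${\bf A}'={\bf A}$, and the general case
follows by bilinearity.

These identities provide two measures of the failure of a CM scheme which
involve only the unperturbed density. For a rigid translation along
${\bf e}_\alpha$ we have $\partial_\lambda\Psi=-i\sum_ip_{i\alpha}\Psi$, and
hence $b=a[{\bf e}_\alpha]$. Equation~(\ref{fsum}) then gives the acoustic sum
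rule $\sum_\kappa Z^*(\kappa)=0$~\cite{Pick,Dreyer}. Since
$\partial_\lambda n=-\partial_\alpha n$, Eq.~(\ref{Zw}) yields, for sharp as
well as smooth weights,
\begin{equation}
D_{\beta\alpha}\equiv\sum_\kappa\Delta Z_{\beta\alpha}(\kappa)
=N\delta_{\beta\alpha}+\int w_\beta\,\partial_\alpha n .
\label{D}
\end{equation}
Our first measure is $\overline{\Delta Z}={\rm tr}\,D/3N$, the error in the
diagonal effective charges averaged over protons and directions. For a sharp
partition, integration by parts in each cell gives
\begin{equation}
\overline{\Delta Z}=\frac1{3N}\sum_I\oint_{\partial C_I}
n\,({\bf r}-{\bf R}_I)\cdot\boldsymbol{\nu}\,dS ,
\label{wall}
\end{equation}
where $\boldsymbol{\nu}$ is the outward normal.

The tensor $D$ has two further meanings. Moving all the walls by a small
vector ${\bf s}$ is equivalent to moving the crystal by $-{\bf s}$, and changes
the CM dipole by $-D{\bf s}$. Thus $D$ measures how ill-defined that dipole
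is. Moreover $D_{\beta\alpha}=(a[{\bf A}_\beta],a[{\bf e}_\alpha])$ by
Eq.~(\ref{fsum}). This is the part of the total electronic oscillator strength
$N\delta_{\beta\alpha}$ which is lost when the response to light is read from
the molecular dipoles. No proton moves in that response, so the defect remains
if the walls are made to follow the protons.

The second measure applies to smooth weights. The part of the dipole operator
which the scheme omits has the current $J_{{\bf A}_\beta}$, and by
Eq.~(\ref{fsum}) its own oscillator strengths add up to
$\int n|{\bf A}_\beta|^2$. The least value of this sum over all weights
defines a symmetric tensor $\sigma$,
\begin{equation}
{\bf k}\cdot\sigma{\bf k}=\inf_{\phi\ {\rm periodic}}
\int n\,|{\bf k}-\nabla\phi|^2 .
\label{sigma}
\end{equation}
The same functional was used by Leggett and by Saslow to bound the superfluid
fraction of a solid~\cite{Leggett}. Here $\sigma/N$ is the fraction of the
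oscillator strength which every smooth scheme must omit. It is zero for
separated molecules and one for a uniform density.

We now bound both measures from below in terms of the kinetic energy per
electron, $t$. The only property of the state that we use is the
Hoffmann-Ostenhof inequality~\cite{HO},
\begin{equation}
\int|\nabla\sqrt n|^2\le 2Nt .
\label{HO}
\end{equation}
It follows from the Schwarz inequality applied to the integral of
$\Psi^*\nabla_1\Psi$ over all coordinates but ${\bf r}_1$. It therefore also
holds when these coordinates include those of the protons, and for thermal
mixtures.

Consider first a sharp partition into Lipschitz cells of any shape. Suppose
that each cell has a volume of at most $4\pi r_0^3/3$, and that
$({\bf r}-{\bf R}_I)\cdot\boldsymbol{\nu}\ge\rho>0$ on its boundary. Then for
every $0<x<\pi$
\begin{equation}
\overline{\Delta Z}\ \ge\ \frac{\rho}{3r_0}\,
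\frac{x^2-2tr_0^2}{1-x\cot x} .
\label{low1}
\end{equation}
The proof uses the theorem of Bossel and Daners~\cite{Daners}: among bounded
Lipschitz domains of a given volume, the ball minimizes the lowest eigenvalue
of $-\nabla^2$ with the boundary condition $\partial_\nu u+\eta u=0$, for any
$\eta>0$. On a ball of radius $r_0$ the lowest eigenfunction is
$\sin(xr/r_0)/r$, with $\eta r_0=1-x\cot x$, and its eigenvalue is
$x^2/r_0^2$. Scaling shows that a smaller ball has a larger eigenvalue at the
same $\eta$. Taking $\sqrt n$ as a trial function in $C_I$, we obtain
\[
\int_{C_I}|\nabla\sqrt n|^2+\eta\oint_{\partial C_I}n\,dS
\ \ge\ \frac{x^2}{r_0^2}\int_{C_I}n .
\]
Summing over the cells and using Eq.~(\ref{HO}),
\[
\sum_I\oint_{\partial C_I}n\,dS\ \ge\
\frac N\eta\left(\frac{x^2}{r_0^2}-2t\right).
\]
Insertion in Eq.~(\ref{wall}) proves Eq.~(\ref{low1}). The cells need not be
neutral or equivalent, and their number is arbitrary. The bound can be made
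positive whenever $t<\pi^2/2r_0^2$, the energy of an electron in a hard sphere
of the molecular volume.

For smooth weights the corresponding statement is that, for every nonzero
${\bf k}$ in the first Brillouin zone or on its boundary,
\begin{equation}
\frac{\hat{\bf k}\cdot\sigma\hat{\bf k}}{N}\ \ge\ 1-\frac{2t}{k^2} .
\label{low2}
\end{equation}
Indeed, for any periodic $\phi$ the function
$\psi=\sqrt n\,e^{i({\bf k}\cdot{\bf r}-\phi)}$ is a Bloch wave with
$\int|\psi|^2=N$. It contains only the wave vectors ${\bf k}+{\bf K}$, with
${\bf K}$ in the reciprocal lattice, and none of them is shorter than
${\bf k}$. Therefore
\[
Nk^2\le\int|\nabla\psi|^2=\int|\nabla\sqrt n|^2
+\int n\,|{\bf k}-\nabla\phi|^2 ,
\]
and Eq.~(\ref{low2}) follows from Eqs.~(\ref{sigma}) and (\ref{HO}).

Both bounds carry over to the real solid, in which the molecules rotate and
vibrate. For a fixed weight, $D$ and $\int n|{\bf A}_\beta|^2$ are linear in
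$n$. Their averages over the configurations of the protons are therefore given
by the same formulas with the averaged density, which obeys Eq.~(\ref{HO}).
The adiabatic approximation enters only in the definition of the Born charges.

It remains to bound $t$. For electrons and protons in equilibrium at pressure
$P$, the virial theorem~\cite{Argyres} states that
$2T+\langle U\rangle=3P\Omega$, where $T$ is the kinetic energy of both
species. Thus $Nt\le T=3P\Omega-E_{\rm tot}$, with
$E_{\rm tot}=T+\langle U\rangle$. At any volume and temperature,
$E_{\rm tot}$ is at least the energy of the ground state of hydrogen, the cold
solid at zero pressure. That energy exceeds $-0.5822$ per
atom~\cite{noteE}. Hence
\begin{equation}
t\le t_{\max}=0.5822+4\pi r_s^3P .
\label{virial}
\end{equation}
This is small enough to be useful because hydrogen has no core electrons.

X-ray diffraction places the molecules on or near {\it hcp} sites in phases I,
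II and III~\cite{Hazen,Loubeyre,Akahama}. We allow any ratio $\gamma=c/a$
between 1.52 and 1.64, a range which contains the ideal value and all those of
Ref.~\cite{SM}. The lattice constant is fixed by
$\sqrt3\,\gamma a^3/2=16\pi r_s^3/3$. For the Wigner-Seitz cells of the sites,
$r_0=2^{1/3}r_s$ and $2\rho=a\min(1,\sqrt{1/3+\gamma^2/4})$. At the corner $H$
of the Brillouin zone, $k^2=(4\pi/3a)^2+(\pi/c)^2$. Both $\rho/r_0$ and $kr_s$
are smallest at $\gamma=1.52$, which gives
\begin{equation}
\rho/r_0\ge0.88,\qquad k^2r_s^2\ge4.0 .
\label{geom}
\end{equation}
With these values Eq.~(\ref{low1}) holds for any orientations, off-site
displacements and superstructure of the molecules. Equation~(\ref{low2})
covers all smooth weights if the averaged density has the {\it hcp} period, as
in phase I. In a phase with a larger cell it covers all smooth weights with
the {\it hcp} period. For such weights the state may be averaged over the
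{\it hcp} translations, which changes neither $\int n|{\bf A}_\beta|^2$ nor
$t$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$P$ (GPa) & $r_s$ & $t_{\max}$ & $x$ & $\overline{\Delta Z}\ge$ &
$\hat{\bf k}\cdot\sigma\hat{\bf k}/N\ge$\\
\hline
5.4 & 2.20 & 0.607 & 3.10 & 0.001 & --\\
13  & 2.00 & 0.627 & 2.98 & 0.013 & --\\
50  & 1.70 & 0.688 & 2.82 & 0.050 & --\\
115 & 1.52 & 0.755 & 2.72 & 0.077 & 0.12\\
152 & 1.47 & 0.789 & 2.72 & 0.082 & 0.14\\
167 & 1.45 & 0.800 & 2.72 & 0.085 & 0.15\\
180 & 1.43 & 0.808 & 2.72 & 0.089 & 0.17\\
\end{tabular}
\end{ruledtabular}
\caption{Lower bounds from Eqs.~(\ref{low1})--(\ref{geom}) on the mean error
of the Wigner-Seitz effective charges, and on the fraction of oscillator
strength omitted by smooth weights. The first pair $(P,r_s)$ is from
Ref.~\cite{Hazen}; the others are those quoted in Ref.~\cite{SM} for the
equation of state of Ref.~\cite{Loubeyre}. The values of $t_{\max}$ are
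rounded up and the bounds are rounded down. A dash means that the bound is
below 0.01.}
\end{table}

The results are collected in Table I. The mean error is positive already at
5.4~GPa, where hydrogen freezes at room temperature, and exceeds $0.08e$ at
the pressures of phase III. The megabar entries depend only weakly on the
pressure scale. Raising $P$ by 10\% at $r_s=1.45$, for instance, lowers them
to 0.079 and 0.13.

To compare these numbers with the IR data, let $\boldsymbol{\epsilon}(\kappa)$
be the normalized eigenvector of a vibron of frequency $\omega$. Its charge
per proton is
${\bf Z}_v=N^{-1/2}\sum_\kappa Z^*(\kappa)\boldsymbol{\epsilon}(\kappa)$, and
its oscillator strength averaged over directions~\cite{SM} is
$f=Z_v^2/(m_{\rm p}\omega^2r_s^3)$. With $\omega\simeq0.02$, the measured
strengths give $Z_v\simeq0.17$ in phase III and $Z_v\simeq0.02$ in phase II.
The guaranteed mean error is thus half of the first charge and nearly four
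times the second. It also makes the CM charge of a vibron ambiguous. If the
walls are displaced by ${\bf s}$ times the rms displacement of the protons,
that charge changes by $-D{\bf s}/N$. For a suitable unit vector ${\bf s}$ the
change has magnitude at least $\overline{\Delta Z}$, whereas for separated
molecules it would vanish.

The lower bounds have two limitations. They do not apply mode by mode, and no
positive bound can, since symmetry may force both the true and the CM charge
of a vibron to vanish. Also, Eqs.~(\ref{low1}) and (\ref{virial}) give no
information for $r_s>2.32$. Near atmospheric pressure the evidence against the
CM picture therefore remains the LDA calculation of Ref.~\cite{SM}.

We turn to the opposite question of when a CM scheme is certain to be
accurate. For a positive density the infimum in Eq.~(\ref{sigma}) is attained
by the weight which solves
\begin{equation}
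\nabla\cdot\left[n\,({\bf e}_\beta-\nabla w_\beta)\right]=0 .
\label{harm}
\end{equation}
This weight is determined by $n$ alone, up to a constant, and involves no
choice of walls. For any displacement $\lambda$, its vector of errors
$\Delta{\bf Z}$ obeys
\begin{equation}
\Delta{\bf Z}\cdot\sigma^{-1}\Delta{\bf Z}\ \le\ M-W .
\label{up1}
\end{equation}
Here $M=(b,b)$ is the electronic contribution to the inertia of the
mode~\cite{Scherrer}, and
\[
W=\sup_{\phi\ {\rm periodic}}
\int\left(2\phi\,\partial_\lambda n-n|\nabla\phi|^2\right)\ \ge\ 0
\]
is the part of that inertia required by the change in the density.

To prove Eq.~(\ref{up1}), note that by Eqs.~(\ref{fsum}) and (\ref{harm}) the
three vectors $a[{\bf A}_\beta]$ have the Gram matrix $\sigma$ and are
orthogonal to every $a[\nabla\phi]$. By Eq.~(\ref{err}), the projection of $b$
on their span has squared length
$\Delta{\bf Z}\cdot\sigma^{-1}\Delta{\bf Z}$. Its projection on the closed
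span of the vectors $y=a[\nabla\phi]$ has squared length
$\sup_y[2(y,b)-(y,y)]=W$. The sum of the two cannot exceed $(b,b)$, which is
the claim. For a translation,
$b=a[{\bf A}_\alpha]+a[\nabla w_\alpha]$ lies in the sum of the two subspaces.
Equation~(\ref{up1}) is then an equality, with $D=\sigma$, so it is sharp in
every insulator.

In a mechanically stable structure $M$ can be eliminated, and for each proton
we find
\begin{equation}
\sum_\alpha\left[\Delta Z_{\beta\alpha}(\kappa)\right]^2\ \le\
\frac{4\pi\,n(\boldsymbol{\tau}_\kappa)\,\sigma_{\beta\beta}}{E_g^2} .
\label{up2}
\end{equation}
Let $H_\alpha=\partial H/\partial\tau_{\kappa\alpha}$ and
$\Pi_\alpha=2\langle H_\alpha GH_\alpha\rangle$, with twist averages
understood. First-order perturbation theory gives
$M_\alpha=2\langle H_\alpha G^3H_\alpha\rangle\le\Pi_\alpha/E_g^2$. The force
constant of the sublattice is
$\langle\partial^2H/\partial\tau_{\kappa\alpha}^2\rangle-\Pi_\alpha$, and
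stability requires it to be nonnegative. Poisson's equation for the
electron-proton and proton-proton terms of $U$ then gives
\[
\sum_\alpha\Pi_\alpha\le
4\pi\left[n(\boldsymbol{\tau}_\kappa)-\frac N\Omega\right]
+4\pi\frac{N-1}{\Omega}<4\pi n(\boldsymbol{\tau}_\kappa).
\]
Finally, the Schwarz inequality and Eq.~(\ref{up1}) give
$(\Delta Z_{\beta\alpha})^2\le\sigma_{\beta\beta}M_\alpha$. Summing over
$\alpha$ proves Eq.~(\ref{up2}).

Equation~(\ref{up2}) is a sufficient condition for the CM limit which needs
only the ground-state density and the gap. It applies to each component of the
polarization separately, so a small $\sigma_{\beta\beta}$ across a set of
layers suffices for that component however strong the overlap within them. It
also controls the approach to the limit when the molecular spacing $d$ grows.
As a trial weight in Eq.~(\ref{sigma}), take the Wigner-Seitz weight convolved
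with a smooth spherical kernel of fixed radius $\ell$. Then ${\bf A}_\beta$
vanishes farther than $\ell$ from the walls. In the remaining volume, which is
$O(d^2\ell)$ per molecule, it is $O(d/\ell)$. Hence
$\sigma/N=O(n_\ell d^4/\ell)$, where $n_\ell$ is the largest density in that
volume. Provided that the gap stays open, $n$ stays bounded and its tails
decay exponentially, the error of the weight (\ref{harm}) is exponentially
small in $d$. It then eventually falls below the quadrupole-induced
charges~\cite{Mazin}, which decay as $d^{-4}$.

In summary, the failure of the Clausius-Mossotti picture in compressed
hydrogen follows from its measured thermodynamic properties and lattice. It
does not depend on the LDA, on clamping the nuclei, or on the still unsettled
orientational order of phase III. In the megabar range the resulting error in
the effective charges is comparable to the charges seen in IR absorption. The
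oscillator strength which every smooth partition must omit is given by a
tensor computed from the density alone. Together with the gap and the density
at the protons, the same tensor guarantees the accuracy of an explicit
partition when the overlap is small.

\end{document}
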